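\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\T}{\mathcal{T}}
\begin{document}
\begin{center}
\textbf{On a sharp density ceiling for Chaplygin models in $f(G)$ gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
We study perturbations of dust and a generalized Chaplygin gas in $f(G)$ gravity, for any $f$ with $f''\neq0$, on an arbitrary solution of the field equations. A $1+3$ decomposition reduces the short-wavelength gravitational sector to three coupled equations. We prove that the absence of ghosts and gradient instabilities bounds the local matter density, whatever the shear, vorticity and Weyl curvature. Where gravitational waves are luminal, the dust density must satisfy $\rho_m\le|\rho_*+\frac12(Gf'-f)|$, with $\rho_*$ the limiting density of the gas. The bound is attained, and we also give its form for non-luminal waves. For backgrounds without magnetic curvature we find necessary and sufficient stability conditions. When the total energy density is positive, these forbid the turnaround of dust. The known stability condition for homogeneous isotropic universes is recovered as a special case.\\[2mm]
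\textit{keywords:} Cosmology; Chaplygin gas; Gauss--Bonnet gravity; Covariant perturbations; Stability

\section{Introduction}
The observed acceleration of the universe \cite{riess,perl} can be modelled by a fluid with negative pressure, such as the Chaplygin gas \cite{kam,bento}, or by adding a function $f(G)$ of the Gauss--Bonnet invariant to the action \cite{no}. Twagirayezu et al.\ \cite{source} combined the two. They used the $1+3$ covariant approach \cite{eb} to write shear-free linear perturbation equations about a flat Friedmann (FLRW) universe and integrated them for one choice of $f$. They concluded that the mixture offers an alternative route to large-scale structure.

Stability in $f(G)$ gravity has been examined on several symmetric backgrounds. Following \cite{lbm}, De Felice, Mota and Tsujikawa \cite{dmt} found a gradient instability in the matter and radiation eras. They left open what happens when the density contrast becomes of order one. Tsujikawa \cite{tsu} showed that every decelerating flat FLRW solution is unstable. Axisymmetric Kasner-type backgrounds were treated in \cite{dt}, and static spherical ones in \cite{dst,mt}. For general backgrounds, Reall \cite{reall} proved that the characteristic polynomial of any Horndeski theory is a quadratic times a quartic, and that the quartic has real sheets at weak coupling. That conclusion relies on a scalar kinetic term, which $f(G)$ gravity lacks. These results do not decide whether shear and tidal fields can stabilize a nonlinear overdensity.

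In the present work the background is any exact solution, so the density contrast need not be small. The main result, Theorem \ref{t2}, is a sharp upper bound on the density at a stable point, with no symmetry assumed. Theorem \ref{t3} gives the complete stability conditions when the magnetic curvature vanishes. The effective metric and the factorization of the characteristic polynomial are due to Reall \cite{reall}. A similar elimination of the constraints is used by Suryaatmadja \cite{sur} for a different Gauss--Bonnet theory. The new content is the set of inequalities that follow from the quartic at arbitrary coupling.

Section \ref{s2} sets up the field equations and the fluids, and Section \ref{s3} derives the perturbation equations. Section \ref{s4} checks the FLRW limit and proves the theorems. Section \ref{s5} contains the conclusions. We use signature $(-+++)$ and units $8\pi G_N=c=1$.

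\section{Mathematical Framework}\label{s2}
The action is
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\,\big[R+f(G)+2\mathcal L_m\big],
\end{equation}
with $f$ smooth and $f''\ne0$ at the point considered. Put
\begin{equation}
\xi=f'(G),\qquad V=\tfrac12\,(Gf'-f).
\end{equation}
The Lagrangian is then equivalent to $\frac12R+\frac12\xi G-V(\xi)+\mathcal L_m$. With $\eta$ the volume form, define
\begin{equation}
P^{acbd}=\tfrac14\eta^{acef}\eta^{bdgh}R_{efgh},\qquad C_{ab}=g_{ab}-4\nabla_a\nabla_b\xi .
\end{equation}
The tensor $P$ has the symmetries of the Riemann tensor, $P^{acbd}g_{cd}$ is the Einstein tensor, and $P^{abcd}R_{abcd}=-G$. The standard field equations \cite{no,dmt} take the form
\begin{equation}\label{fe}
P^{acbd}C_{cd}=\T^{ab}\equiv T^{ab}-Vg^{ab},\qquad G=2\,dV/d\xi .
\end{equation}

\subsection{The 1+3 decomposition adapted to gravitational waves}
Let $u^a$ be a unit timelike vector and $h_{ab}=g_{ab}+u_au_b$. One gravitational polarization always propagates on the null cone of $C_{ab}$ (see \cite{reall} and Section \ref{s3}). The usual stability requirement for gravitational waves is therefore
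\begin{itemize}
\item[(S1)] $C_{ab}$ is Lorentzian, and positive definite on the rest space of $u^a$.
\end{itemize}
We assume (S1) throughout. In an orthonormal coframe $(dt,dx^i)$ at rest with $u^a$,
\begin{equation}
C=-N^2dt^2+c_{ij}(dx^i-\beta^idt)(dx^j-\beta^jdt),\qquad c_{ij}>0 .
\end{equation}
The velocities of the null rays of $C$ relative to $u^a$ form an ellipsoid centred at $\beta^i$. We describe it by two numbers,
\begin{equation}
v=N/\sqrt{c_{\max}},\qquad b=\sqrt{c_{ij}\beta^i\beta^j}\,/N,
\end{equation}
where $c_{\max}$ is the largest eigenvalue of $c_{ij}$. Thus $v$ is the shortest semi-axis of the ellipsoid, and $b$ measures the forward--backward asymmetry of the wave speed. Luminal waves have $v=1$ and $b=0$.

From now on, components refer to a $C$-orthonormal frame $e_\mu$ whose dual coframe $\theta^\mu$ has $\theta^0=N\,dt$. In this frame $u=N(e_0+b^ie_i)$ with $|b^i|=b$. The curvature splits into three $3\times3$ matrices,
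\begin{equation}\label{ABM}
P^{0i0j}=A_{ij},\qquad P^{ikjl}=-\epsilon_{ikm}\epsilon_{jln}B_{mn},\qquad P^{0ijk}=M_{im}\epsilon_{mjk}.
\end{equation}
Here $A$ and $B$ are symmetric and $\tr M=0$. With $\nu=|\eta^{0123}|$, one has $A_{33}=\nu^2R_{1212}$ and $B_{ij}=-\nu^2R_{0i0j}$. So $A$ is the curvature of spatial planes, and $B$ is the tidal tensor, positive for defocusing. We call $M$ the magnetic curvature and write $M^s$ for its symmetric part. Eq.~\eqref{fe} gives
\begin{equation}\label{fe2}
E\equiv\T^{00}=\tr A,\qquad \T^{0i}=\epsilon_{ikm}M_{km},\qquad \T^{ij}=-A_{ij}+B_{ij}-\delta_{ij}\tr B .
\end{equation}

\subsection{Description of the fluids}
The dust and the gas may have different four-velocities $U^a$ and $W^a$:
\begin{equation}
T^{ab}=\rho_mU^aU^b+(\rho_{ch}+p_{ch})W^aW^b+p_{ch}g^{ab},\qquad p_{ch}=-\rho_*^{1+\alpha}/\rho_{ch}^{\alpha}.
\end{equation}
We take $\rho_m\ge0$, $\alpha\ge0$ and $\rho_{ch}\ge\rho_*>0$. Then $-\rho_*\le p_{ch}<0$ and $\rho_{ch}+p_{ch}\ge0$.

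We choose $u^a$ to be the energy frame of the mixture, $T^{ab}u_b=-\rho u^a$. The first two terms of $T^{ab}$ are positive semidefinite and $(U\cdot u)^2,(W\cdot u)^2\ge1$, so
\begin{equation}\label{fl1}
\rho\ge\rho_m+\rho_{ch},\qquad \T^{ab}k_ak_b\ge(p_{ch}-V)\,h^{ab}k_ak_b\quad\text{whenever }k_au^a=0 .
\end{equation}
Also $\T^{ab}\theta^0_b=N(\rho+V)u^a$, which means
\begin{equation}\label{fl2}
E=N^2(\rho+V),\qquad \T^{0i}=E\,b^i .
\end{equation}

\section{Linear evolution equations}\label{s3}
Perturb an arbitrary solution by $\gamma_{ab}=\delta g_{ab}$ and $\delta\xi$, both proportional to $e^{ik\cdot x}$. In the short-wavelength limit we keep the terms with two derivatives and freeze their coefficients.

The fluid variables enter Eq.~\eqref{fe} undifferentiated, and the fluid equations contain only first derivatives of the metric. The fluids therefore add their own characteristics without altering the gravitational ones. The term $(d^2V/d\xi^2)\,\delta\xi$, which contains $f''$, is also of lower order. At principal order
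\begin{equation*}
\delta R_{efgh}=\tfrac12(k_ek_g\gamma_{fh}+k_fk_h\gamma_{eg}-k_fk_g\gamma_{eh}-k_ek_h\gamma_{fg}),\qquad \delta C_{cd}=4k_ck_d\,\delta\xi .
\end{equation*}
With $S^{ab}=P^{acbd}k_ck_d$, Eq.~\eqref{fe} becomes
\begin{equation}
\tfrac12\eta^{acef}\eta^{bdgh}C_{cd}k_ek_g\gamma_{fh}+4S^{ab}\delta\xi=0,\qquad S^{ab}\gamma_{ab}=0 .
\end{equation}
These equations come from the quadratic Lagrangian
\begin{equation}\label{L2}
4L_2=-\tfrac12\eta^{acef}\eta^{bdgh}\gamma_{ab}C_{cd}k_ek_g\gamma_{fh}-8\,\delta\xi\,S^{ab}\gamma_{ab}.
\end{equation}

Fix a unit spatial direction $e$ and rotate the frame so that $e=e_3$. Up to scale, $k=\omega\theta^0+\theta^3$. The hyperplane annihilated by $k$ is spanned by $e_1$, $e_2$ and $\ell=e_0-\omega e_3$. In this basis $C$ restricts to ${\rm diag}(1,1,\kappa)$, where $\kappa=\omega^2-1$. Only the restriction of $\gamma$ to this hyperplane enters Eq.~\eqref{L2}, and that restriction is gauge invariant at principal order. For $I,J=1,2$ write
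\begin{equation*}
\gamma_{IJ}=\sigma\delta_{IJ}+t_{IJ},\qquad \gamma(e_I,\ell)=y_I,\qquad \gamma(\ell,\ell)=z,
\end{equation*}
with $t$ trace-free. In the gauge $\gamma_{3\mu}=0$, $z$ and $y_I$ are the lapse and shift perturbations.

Since $S^{ab}k_b=0$, we can expand
\begin{equation}\label{Sexp}
S=S^{IJ}e_I\otimes e_J+w^I(e_I\otimes\ell+\ell\otimes e_I)+\lambda\,\ell\otimes\ell .
\end{equation}
Let $s$ be the trace-free part of $S^{IJ}$, and put $d=(A_{13},A_{23})$ and $m=e_1+ie_2$. The components listed in the Appendix give
\begin{equation}\label{comp}
\lambda=A_{33},\qquad w=-\omega d+(-M_{32},M_{31}),\qquad |s|^2=\tfrac12\big|(\omega^2A+B-2i\omega M^s)(m,m)\big|^2 .
\end{equation}
By Eq.~\eqref{fe}, the trace is $S^{II}+\kappa\lambda=C_{ab}S^{ab}=\T(k,k)$.

The contraction $\eta^{acef}k_e$ equals $\pm\nu\,e_1\wedge e_2\wedge\ell$. The first term of Eq.~\eqref{L2} is therefore $-\nu^2$ times the coefficient of $x$ in the $3\times3$ determinant $\det(\gamma+xC)$. With $\varphi=-8\,\delta\xi/\nu^2$,
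\begin{equation}
4L_2/\nu^2=\tfrac12\kappa|t|^2-\kappa\sigma^2-2\sigma z+|y|^2+\varphi\,\big(s\cdot t+\sigma S^{II}+2w\cdot y+\lambda z\big).
\end{equation}
Varying $z$ and $y$ gives $\sigma=\lambda\varphi/2$ and $y=-\varphi w$. The $\sigma$ equation only determines $z$. What remains is
\begin{align}
8L_2/\nu^2&=\kappa|t|^2+2\varphi\,s\cdot t-F\varphi^2,\label{red}\\
F(\omega,e)&=2|w|^2+\tfrac32\kappa\lambda^2-\lambda\,\T(k,k).\label{F}
\end{align}
The evolution equations for the two tensor amplitudes and the Gauss--Bonnet scalar are
\begin{equation}
\kappa\,t+s\,\varphi=0,\qquad s\cdot t-F\varphi=0 .
\end{equation}
Their determinant is $-\kappa Q$, where
\begin{equation}\label{Q}
Q(\omega,e)=|s|^2+\kappa F=C_{ac}C_{bd}S^{ab}S^{cd}-\tfrac12\T(k,k)^2
\end{equation}
is a homogeneous quartic in $k$. This is Reall's factorization \cite{reall} for the present theory. The factor $\kappa$ belongs to the polarization with $\varphi=0$ and $s\cdot t=0$.

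The coefficient of $\omega^2$ in Eq.~\eqref{red} is the kinetic matrix
\begin{equation}\label{K}
\mathcal K=\begin{pmatrix}\mathbf 1_2&\hat A\\ \hat A^{T}&\mu\end{pmatrix},\qquad \mu=\lambda E-\tfrac32\lambda^2-2|d|^2,\qquad \det\mathcal K=\tfrac12E^2-\tr A^2 .
\end{equation}
Here $\hat A$ is the trace-free part of $A_{IJ}$, regarded as a two-component vector. The coefficient of $\omega^4$ in $Q$ is $-\det\mathcal K$.

We call a point \emph{stable} if it satisfies (S1) and, for every direction $e$,
\begin{itemize}
\item[(S2)] $\mathcal K$ is positive definite;
\item[(S3)] all roots $\omega$ of $Q$ are real.
\end{itemize}
If (S2) fails, there is a ghost or a vanishing kinetic term. If (S3) fails, some mode grows at a rate proportional to its wavenumber. Zero sound speed is allowed.

\section{Asymptotic Analysis}\label{s4}
We use the form
\begin{equation}
\Lambda(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx=(x-y-z)^2-4yz .
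\end{equation}
For $x>0$, the inequality $\Lambda\le0$ forces $y,z\ge0$, because $\Lambda$ is symmetric. By Heron's formula it then says that $\sqrt x,\sqrt y,\sqrt z$ obey the triangle inequalities.

Let $A_1,A_2,A_3$ be the eigenvalues of $A$. By Eq.~\eqref{K}, (S2) is equivalent to $\Lambda(A_1,A_2,A_3)<0$. Hence (S2) implies $E\ne0$, $\mu>0$, and that $A/E$ is positive definite. Order the eigenvalues so that $A_1/E\ge A_2/E\ge A_3/E$. The triangle inequality gives $A_1/E<4A_2/E$, and therefore
\begin{equation}\label{eig}
A_1/E\ge\tfrac13,\qquad A_2/E>\tfrac16 .
\end{equation}
Since $E\neq0$, the sign of $\rho+V$ is constant on any connected stable region.

\subsection{The FLRW limit}\label{flrw}
For FLRW with spatial curvature $K$ we have $b=0$ and $v^2=(1+4\ddot\xi)/(1+4H\dot\xi)$. Also $M=0$, $A=\lambda\mathbf 1$ and $B=B_0\mathbf 1$, with $B_0/\lambda=(\ddot a/a)/[v^2(H^2+K/a^2)]$. Then $s=w=0$ and $F=-\frac12\lambda(3\lambda\omega^2+\lambda-4B_0)$. Using Eq.~\eqref{fe2}, the scalar sound speed $c_s^2=v^2\omega^2$ is
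\begin{equation}\label{cs}
c_s^2=\frac13\left(\frac{4\ddot a/a}{H^2+K/a^2}-v^2\right)=\frac{2(V-p_{ch})}{\rho+V}-v^2 .
\end{equation}
For $K=0$ this is Eq.~(4.33) of \cite{tsu}. For the backgrounds $a\propto t^{2n/3}$ used in \cite{source}, it requires $v^2\le4-6/n$. This excludes $n\le3/2$.

\subsection{Short-wavelength modes on a general background}
The main step is to locate the two slow roots of $Q$. Put $Z=A+B-2iM^s$.

\begin{lemma}\label{l1}
Assume (S2).
\begin{itemize}
\item[(i)] If $Q(\omega,e)$ is even in $\omega$ for some $e$, its roots are all real if and only if $Q(0,e)\le0$. In that case $F(0,e)\ge0$.
\item[(ii)] If (S3) holds and $Z$ is not a multiple of the identity, then for every $e$ there is an $\omega\in[-1,1]$ with $F(\omega,e)\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $Q(\pm1,e)=|s|^2\ge0$, and $Q\to-\infty$ as $\omega\to\pm\infty$.

(i) As a quadratic in $\omega^2$, $Q$ has real roots, and the larger one is at least $1$. The smaller one is non-negative exactly when $Q(0,e)\le0$. Finally, $Q(0,e)=|s|^2-F(0,e)$.

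(ii) By Eq.~\eqref{comp}, $Q(1,e)=\frac12|Z(m,m)|^2$. As $e$ runs over the sphere, $m$ runs once over the conic $m\cdot m=0$ in $\mathbb{CP}^2$. The quadratic form $Z$ is not a multiple of $m\cdot m$, so it vanishes at no more than four points of this conic. Since $Q(\omega,-e)=Q(-\omega,e)$, both $Q(1,e)$ and $Q(-1,e)$ are positive outside a finite set of directions, which we take to be invariant under $e\to-e$.

Outside that set, let $n_+(e)$ and $n_-(e)$ count the roots in $\omega>1$ and $\omega<-1$, with multiplicity. All roots are real and vary continuously, so $n_\pm$ are locally constant. The sphere with finitely many points removed is connected, so they are constant. Moreover $n_-(e)=n_+(-e)$, and $n_+$ is odd because $Q$ changes sign between $1$ and $\infty$. As $n_++n_-\le4$, we get $n_\pm=1$.

Two roots therefore lie in $(-1,1)$. At such a root $\kappa<0$ and $\kappa F=-|s|^2$, so $F\ge0$. The remaining directions follow from the continuity of $F$ and the compactness of $[-1,1]$.
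\end{proof}

The next theorem uses only the second relation in Eq.~\eqref{fl2}, so it holds for any minimally coupled fluid mixture in its energy frame.

\begin{theorem}\label{t1}
At a stable point the following hold.
\begin{itemize}
\item[(a)] If $b\le\frac16$, there is a unit direction $e$ with $-\T^{ij}e_ie_j/E\ge\frac12-3b$.
\item[(b)] If $b=0$, then $-\T^{ii}/E\ge\frac32$. Equivalently, $\tr B/\tr A\ge\frac14$.
\end{itemize}
\end{theorem}
\begin{proof}
Both $F$ and $Q$ are quadratic in the curvature. We may therefore divide $A$, $B$, $M$ and $\T$ by $E$ and assume $E=1$.

Let $e=e_3$ be an eigenvector of $M^s$, so that $M_{I3}=-M_{3I}$. Eqs.~\eqref{fe2} and \eqref{fl2} give $(-M_{32},M_{31})=\frac12b_\perp$, where $b_\perp=(b^1,b^2)$. The magnetic Weyl part $M^s$ thus drops out of Eq.~\eqref{F}:
\begin{equation*}
F=-\mu\omega^2-2\omega\,(d\cdot b_\perp+\lambda b^3)+\tfrac12|b_\perp|^2-\tfrac32\lambda^2-\lambda\T^{33}.
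\end{equation*}
Since $\mu>0$ and $\lambda>0$, any $\omega$ with $F\ge0$ satisfies
\begin{equation}\label{key}
-\T^{33}\ge\tfrac32\lambda-|\omega|\left(2|b^3|+\frac{2|d|}{\lambda}|b_\perp|\right)-\frac{|b_\perp|^2}{2\lambda}.
\end{equation}

(b) If $Z$ is not a multiple of the identity, Lemma \ref{l1}(ii) supplies such an $\omega$. Otherwise $M^s=0$, because it is trace-free. Together with $b=0$ this gives $M=0$, so $Q$ is even and Lemma \ref{l1}(i) applies. In both cases $-\T^{33}\ge\frac32\lambda$. Summing over three orthonormal eigenvectors of $M^s$ gives $-\T^{ii}\ge\frac32$. By Eq.~\eqref{fe2}, $-\T^{ii}=\tr A+2\tr B$.

(a) Suppose first that $Z$ is not a multiple of the identity. Among three orthonormal eigenvectors of $M^s$, one has $\lambda\ge\frac13$. For this direction, $\mu>0$ gives $(2|d|/\lambda)^2<2/\lambda-3\le3$. By Lemma \ref{l1}(ii), Eq.~\eqref{key} holds with $|\omega|\le1$. Hence
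\begin{equation*}
-\T^{33}\ge\tfrac12-2|b^3|-\sqrt3\,|b_\perp|-\tfrac32b^2\ge\tfrac12-\big(\sqrt7+\tfrac14\big)b\ge\tfrac12-3b .
\end{equation*}

Now suppose that $Z$ is a multiple of the identity. Then $M^s=0$ and $A+B\propto\mathbf 1$, so $-\T^{ij}=2A_{ij}+{\rm const}\cdot\delta_{ij}$. Also $Q(\pm1,e)=0$ for all $e$, so the odd part of $Q$ is $q(e)(\omega^3-\omega)$. The function $q$ is linear in $e$, being the $\omega^3$ coefficient of a homogeneous quartic.

The kernel of $q$ has dimension at least two. It therefore contains a unit vector $e$ with $\lambda\ge A_2>\frac16$, by Eq.~\eqref{eig}. For this $e$, Lemma \ref{l1}(i) and Eq.~\eqref{key} with $\omega=0$ give $-\T^{33}\ge\frac32\lambda-3b^2$. Let $e'$ be a unit eigenvector for $A_1$. Then
\begin{equation*}
-\T^{ij}e'_ie'_j=-\T^{33}+2(A_1-\lambda)\ge\tfrac32A_1-3b^2\ge\tfrac12-3b .\qedhere
\end{equation*}
\end{proof}

\subsection{Energy overdensities of the dust--Chaplygin mixture}
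\begin{theorem}\label{t2}
Consider any solution of $f(G)$ gravity with dust and a generalized Chaplygin gas. At every stable point with $b<\frac16$, either $\rho+V<0$ or
\begin{equation}\label{ceil}
0<\rho+V\le\Gamma\,(V-p_{ch}),\qquad \Gamma=\frac{2}{(1-6b)\,v^2}.
\end{equation}
In both cases $\rho_m\le\max(1,\Gamma-1)\,|V+\rho_*|$. In particular, where gravitational waves are luminal,
\begin{equation}\label{lum}
\rho_m\le\big|\rho_*+\tfrac12(Gf'-f)\big| .
\end{equation}
Equality in Eqs.~\eqref{ceil} and \eqref{lum} is attained by exact solutions.
\end{theorem}
\begin{proof}
We know that $\rho+V\neq0$. If $\rho+V<0$, then Eq.~\eqref{fl1} gives $\rho_m<-(V+\rho_*)$.

Suppose $\rho+V>0$, so that $E>0$. Take $e=e_3$ from Theorem \ref{t1}(a) and put $k=\theta^3-b^3\theta^0$. Then $k_au^a=0$, and by Eq.~\eqref{fl2}
\begin{equation*}
\T(k,k)=\T^{33}-E\,(b^3)^2\le-\big(\tfrac12-3b\big)N^2(\rho+V).
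\end{equation*}
On the rest space of $u^a$, $k$ has unit norm with respect to $c_{ij}$. Hence $0<h^{ab}k_ak_b\le c_{\max}=N^2/v^2$. Comparison with Eq.~\eqref{fl1} gives first $V-p_{ch}>0$ and then Eq.~\eqref{ceil}. Using $\rho\ge\rho_m+\rho_*$ and $-p_{ch}\le\rho_*$, we obtain $\rho_m\le(\Gamma-1)(V+\rho_*)$.

For equality, consider the flat FLRW equations
\begin{equation*}
3H^2(1+4H\dot\xi)=\rho+V(\xi),\qquad 24H^2(\dot H+H^2)=G(\xi).
\end{equation*}
With fluid conservation, they form a regular system of ordinary differential equations for $H>0$. Choose initial data with $\rho_{ch}=\rho_*$, $\rho_m=\frac32H^2$ and $G=6H^4$. Take any $f$ with $f''\ne0$ there, and add a constant to it so that $V+\rho_*=\rho_m$.

Initially $\dot\xi=0$ and $\dot H=-\frac34H^2=-\frac12\rho_m$. Differentiating the first equation gives $\ddot\xi=0$. So $C_{ab}=g_{ab}$ at that instant, and Eq.~\eqref{cs} gives $c_s=0$. The point is stable and saturates both inequalities.
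\end{proof}

On FLRW backgrounds with $\rho+V>0$, Eq.~\eqref{ceil} is exactly the condition $c_s^2\ge0$. Theorem \ref{t2} thus says that, for $b=0$, no shear, vorticity or Weyl curvature can raise the ceiling above its FLRW value.

The potential $V$ is evaluated at the local value of $G$, so a model could satisfy Eq.~\eqref{ceil} by making $V$ large inside an overdensity. Gravity is then repulsive there. Indeed, suppose that $b=0$, $c_{ij}\propto h_{ij}$ and $\rho+V>0$. Theorem \ref{t1}(b) then reads
\begin{equation}\label{ray}
-R_{ab}u^au^b\ \ge\ \tfrac14v^2\big(R_{ab}u^au^b+\tfrac12R\big)\ >\ 0 .
\end{equation}
The curvature term in the Raychaudhuri equation is defocusing, however large $V$ is.

\subsection{Backgrounds without magnetic curvature}
Let $B'$ and $B''$ be the eigenvalues of $B$ on the plane orthogonal to $e$. Setting $\omega=0$ in Eqs.~\eqref{comp}--\eqref{Q} gives
\begin{equation}\label{Q0}
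Q(0,e)=\tfrac12\Lambda(\lambda,B',B'')-2(M_{31}^2+M_{32}^2).
\end{equation}

\begin{theorem}\label{t3}
Assume (S1) and $M=0$. The point is stable if and only if
\begin{equation}\label{iff}
\tr A^2<\tfrac12(\tr A)^2\quad\text{and}\quad \adj(B+x\mathbf 1)-xA\ \text{ is positive semidefinite for all real }x .
\end{equation}
In that case $B/E$ is positive semidefinite. If $A$ and $B$ are diagonal in the same frame, Eq.~\eqref{iff} reduces to the four conditions
\begin{equation}\label{tri}
\Lambda(A_{11},A_{22},A_{33})<0,\qquad \Lambda(A_{ii},B_{jj},B_{kk})\le0\quad(i,j,k\text{ distinct, no sum}).
\end{equation}
\end{theorem}
\begin{proof}
The first condition is (S2). Since $M=0$, $Q$ is even in $\omega$ for every $e$. By Lemma \ref{l1}(i) and Eq.~\eqref{Q0}, (S3) holds if and only if $\Lambda(\lambda,B',B'')\le0$ for all $e$. Now $\Lambda(\lambda,B',B'')$ is the discriminant of the monic quadratic
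\begin{equation*}
(x+B')(x+B'')-x\lambda=\big[\adj(B+x\mathbf 1)-xA\big](e,e).
\end{equation*}
This proves Eq.~\eqref{iff}. Because $\lambda/E>0$, the same inequality gives $B'/E\ge0$ and $B''/E\ge0$ on every plane. If $A$ and $B$ are diagonal, so is the matrix in Eq.~\eqref{iff}, and only the three axes need to be tested.
\end{proof}

\paragraph{No turnaround.} When $M=0$ we have $b=0$ and $u\propto e_0$. Suppose the dust moves with $u^a$ along a worldline of stable points with $M=0$ and $\rho+V>0$. By Theorem \ref{t3}, every deviation vector $X$ orthogonal to $u^a$ satisfies $X\cdot\ddot X=-R(u,X,u,X)\ge0$. Hence $|X|$ is a convex function of proper time $\tau$.

If the expansion rate is initially at least $H_0>0$ in all directions, then $|X(\tau)|\ge(1+H_0\tau)|X(0)|$ for every $X$. Mass conservation gives
\begin{equation}\label{noturn}
\rho_m(\tau)\le\rho_m(0)\,(1+H_0\tau)^{-3}.
\end{equation}
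The dust element never turns around along any axis.

\paragraph{Bianchi I.} For three scale factors $a_i$, put $H_i=\dot a_i/a_i$, $c_i=1+4H_i\dot\xi$ and $N^2=1+4\ddot\xi$. Here $M=0$, $A_{ii}=\nu^2H_jH_k/(c_jc_k)$ and $B_{ii}=\nu^2\ddot a_i/(a_iN^2c_i)$. By Eq.~\eqref{tri}, stability is equivalent to $N^2>0$, $c_i>0$ and
\begin{equation}
\Lambda(c_1H_2H_3,\,c_2H_3H_1,\,c_3H_1H_2)<0,\qquad \Lambda\Big(N^2H_jH_k,\ c_k\frac{\ddot a_j}{a_j},\ c_j\frac{\ddot a_k}{a_k}\Big)\le0\quad(j\ne k).
\end{equation}
For $H_2=H_3$ the first condition becomes $H_2(4H_1-H_2+12H_1H_2\dot\xi)>0$. This agrees with the sign of the kinetic determinant in Sec.~IV\,B of \cite{dt}, when the coefficient of $R$ there is set to $1$.

\section{Discussion and Conclusions}\label{s5}
We have reduced the short-wavelength perturbations of $f(G)$ gravity on an arbitrary solution to the three-field Lagrangian \eqref{red}. The form of $f$ enters the resulting stability conditions only through $V$ and the gravitational-wave cone.

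For the model $f=\alpha_1G^{-2}+\alpha_2G^{1/2}$ of \cite{source}, one has $V=-\frac32\alpha_1G^{-2}-\frac14\alpha_2G^{1/2}$. Eq.~\eqref{lum} applies to it for both the original and the generalized gas. To illustrate the size of the ceiling, suppose that gravitational waves are luminal and that $V+\rho_*$ stays at the present dark-energy density. With $\Omega_m\simeq0.3$, stability requires $1+\delta_m\lesssim0.7/0.3\simeq2.3$. This is far below the density of any galaxy or cluster. Under these conditions the mixture cannot support stable bound structures.

\textbf{The main points are the following.}
\begin{itemize}
\item The FLRW condition of \cite{dmt,tsu} extends to the pointwise inequality \eqref{ceil}, valid for arbitrary density contrast, shear, vorticity and Weyl curvature.
\item For luminal gravitational waves the dust density cannot exceed $|V+\rho_*|$. This bound is sharp and does not depend on the Chaplygin exponent $\alpha$.
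\item For isotropic gravitational waves and $\rho+V>0$, stability forces the curvature to defocus the fluid flow, Eq.~\eqref{ray}.
\item Without magnetic curvature, Eq.~\eqref{iff} is necessary and sufficient for stability. For $\rho+V>0$ it excludes turnaround, Eq.~\eqref{noturn}.
\end{itemize}

These results have two limitations. First, stability is meant in the local short-wavelength sense of (S1)--(S3), as in \cite{tsu}. We do not prove nonlinear well-posedness when these conditions hold. The wavenumber above which the principal part dominates increases as $f''\to0$ \cite{dmt}, so an effective theory with a lower cutoff is not constrained, and neither is general relativity.

Second, Theorem \ref{t2} refers to evolution in the rest frame of the matter and assumes $b<\frac16$. It remains open whether a ceiling survives for more strongly tilted gravitational-wave cones, or for slicings that move relativistically with respect to the matter.

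\section*{Appendix: components of $S^{ab}$}
For $k=\omega\theta^0+\theta^3$,
\begin{equation*}
S^{ab}=\omega^2P^{a0b0}+\omega\,(P^{a0b3}+P^{a3b0})+P^{a3b3}.
\end{equation*}
In Eq.~\eqref{Sexp}, $\lambda=S^{00}$ and $w^I=S^{I0}$. Inserting Eq.~\eqref{ABM} gives
\begin{align*}
S^{00}&=A_{33}, & S^{11}&=\omega^2A_{11}+2\omega M_{12}-B_{22},\\
S^{10}&=-\omega A_{13}-M_{32}, & S^{22}&=\omega^2A_{22}-2\omega M_{21}-B_{11},\\
S^{20}&=-\omega A_{23}+M_{31}, & S^{12}&=\omega^2A_{12}+\omega(M_{22}-M_{11})+B_{12}.
\end{align*}
Hence $S^{11}-S^{22}+2iS^{12}=(\omega^2A+B-2i\omega M^s)(m,m)$. The squared modulus of this expression is $2|s|^2$, which proves Eq.~\eqref{comp}.

\end{document}
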